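\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}

\newcommand{\NP}{{\sf NP}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\rvc}{{\mathbf{rvc}}}
\newcommand{\srvc}{{\mathbf{srvc}}}
\newcommand{\inn}{{\rm int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\title{\textbf{\Large The complexity of rainbow vertex coloring on strongly chordal graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Rainbow Vertex Coloring (RVC)} problem asks for a $k$-coloring of the vertices of a graph in which any two vertices are joined by a path with no repeated color on its internal vertices. In the strong variant (SRVC), this must be a shortest path. Lima, van Leeuwen and van der Wegen asked for the complexity of the two problems on strongly chordal graphs. We prove that both are \NP-complete on this class for every fixed $k\ge2$, even on leaf powers of diameter three. The two problems differ sharply under approximation. If $k$ colors suffice for RVC on a strongly chordal graph, then we can find a solution with $O(k^{3/2})$ colors in polynomial time, whereas for SRVC a gap that is exponential in $k$ remains \NP-hard. We also show that SRVC is \NP-complete on powers of trees, where RVC takes linear time, and that it is solvable in quadratic time on permutation graphs.
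\end{abstract}

\section{Introduction}

A path in a vertex-colored graph is \emph{rainbow} if no two of its internal vertices share a color. A \emph{rainbow coloring} is a vertex coloring, proper or not, in which any two vertices are joined by a rainbow path. It is a \emph{strong rainbow coloring} if they are always joined by a rainbow shortest path. The least numbers of colors in such colorings of $G$ are denoted by $\rvc(G)$ and $\srvc(G)$. These parameters are due to Krivelevich and Yuster~\cite{KY} and to Li, Mao and Shi~\cite{LMS}, respectively. Given $G$ and $k$, the problems {\sc Rainbow Vertex Coloring (RVC)} and {\sc Strong Rainbow Vertex Coloring (SRVC)} ask whether $\rvc(G)\le k$ and whether $\srvc(G)\le k$.

Both problems are \NP-complete for each fixed $k\ge2$~\cite{CLL,CLS,EGL}. Heggernes et al.~\cite{HILLL} proved that they stay hard on split graphs, and hence on chordal graphs. On the other hand, they solved both problems on block graphs, and RVC on interval graphs. Lima, van Leeuwen and van der Wegen~\cite{LLW} then solved both problems on split strongly chordal graphs, and RVC on powers of trees and on permutation graphs. Further tractable cases were found by Dyrseth and Lima~\cite{DL} among diametral path graphs, and by Roy et al.~\cite{RHDD} among split and starlike graphs.

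Block graphs, interval graphs, powers of trees and split strongly chordal graphs are all \emph{strongly chordal}, that is, they are chordal and have no induced sun. Moreover, the hardness on split graphs survives forbidding finitely many suns, and disappears when all suns are forbidden~\cite{LLW}. It is therefore natural to hope for one algorithm that covers all strongly chordal graphs. The complexity of RVC and SRVC on this class was posed as an open problem in~\cite{LLW}.

\paragraph{Our Results}
Our main result settles this problem for both variants and for every number of colors. It holds already for \emph{leaf powers}, which are induced subgraphs of powers of trees.

\begin{theoremintro}[=Theorem~\ref{thm:main}]\label{intro:main}
For every fixed $k\ge2$, RVC and SRVC are \NP-complete on strongly chordal graphs, even on leaf powers of diameter three.
\end{theoremintro}

Neither the number of colors nor the diameter can be lowered, since one color suffices exactly when the diameter is at most two. As in~\cite{HILLL}, we reduce from hypergraph coloring. The obstacle is that attaching a vertex to each hyperedge creates suns. We use such vertices only for constraints that form a forest. The remaining constraints are carried by the edges between two cliques. These edges follow a threshold rule, which creates no sun, and yet two opposite threshold conditions together single out a perfect matching.

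We next show that the absence of suns does help once we allow additional colors.

\begin{theoremintro}[=Theorem~\ref{thm:approx}]\label{intro:approx}
Given a dually chordal graph $G$, in particular a strongly chordal graph, one can compute a rainbow coloring with $O(\rvc(G)^{3/2})$ colors in polynomial time.
\end{theoremintro}

Unless ${\sf P}=\NP$, no guarantee that depends only on $\rvc(G)$ is possible on chordal graphs. This follows by applying the split graph reduction of~\cite{HILLL} to the hypergraphs of Dinur, Regev and Smyth~\cite{DRS}. For the strong variant, a polynomial guarantee is out of reach even on leaf powers.

\begin{theoremintro}[=Theorem~\ref{thm:gap}]\label{intro:gap}
For every fixed $k\ge6$, it is \NP-hard to distinguish between $\srvc(G)\le k$ and $\srvc(G)\ge\frac12\binom{k}{\lfloor k/2\rfloor}$ for leaf powers $G$ of diameter at most four.
\end{theoremintro}

Finally, we determine the complexity of SRVC on the two classes for which the algorithms of~\cite{LLW} solve only RVC.

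\begin{theoremintro}[=Theorem~\ref{thm:powers}]\label{intro:powers}
SRVC is \NP-complete on powers of trees.
\end{theoremintro}

\begin{theoremintro}[=Theorem~\ref{thm:perm}]\label{intro:perm}
Every $n$-vertex permutation graph $G$ satisfies $\srvc(G)=\diam(G)-1$, and an optimal strong rainbow coloring can be computed in $O(n^2)$ time.
\end{theoremintro}

In Theorem~\ref{intro:powers}, the exponent and the number of colors are unbounded. Since RVC takes linear time on powers of trees~\cite{LLW}, this class separates the two problems. Theorem~\ref{intro:perm} strengthens the main theorem of~\cite{LLW}, which gives the same formula for $\rvc(G)$.

\section{Preliminaries}

Graphs are finite and simple. Those to be rainbow colored are connected and not complete, so that $1\le\diam(G)-1\le\rvc(G)\le\srvc(G)$. We write $u\sim v$ for adjacency, $N(v)$ and $N[v]$ for the open and closed neighborhoods, and $d_G(u,v)$ for distance. The set of internal vertices of a path $P$ is $\inn(P)$. The path between $u$ and $v$ in a tree $T$ is $T[u,v]$. Two vertices at distance at most two are joined by a rainbow shortest path in every coloring. Both RVC and SRVC belong to \NP, as a coloring together with one path for each pair is a certificate.

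The \emph{power} $T^p$ of a tree $T$ has vertex set $V(T)$, with distinct $u,v$ adjacent when $d_T(u,v)\le p$. A \emph{leaf power} is the subgraph of some $T^p$ induced by the leaves of $T$. A \emph{sun} is obtained from a complete graph on at least three vertices by choosing a Hamiltonian cycle and adding, for each edge of that cycle, a new vertex adjacent to its two ends. Leaf powers are strongly chordal; see~\cite{BHMW}.

We certify leaf powers by a representation with balls in a tree, as in Brandst\"adt et al.~\cite{BHMW}. It is convenient to allow negative radii.

\begin{lemma}\label{lem:balls}
Let $T$ be a tree with positive rational edge lengths. Suppose that each vertex $v$ of $G$ has a center $q_v\in V(T)$ and a radius $\rho_v\in\mathbb Q$, and that distinct $u,v$ are adjacent if and only if $d_T(q_u,q_v)\le\rho_u+\rho_v$. Then $G$ is a leaf power.
\end{lemma}
\begin{proof}
Scale all numbers to integers and choose a positive integer $M$ larger than all radii. Attach each $v$ to $q_v$ by a new edge of length $M-\rho_v$. Now $u\sim v$ exactly when the leaves $u$ and $v$ are at distance at most $2M$. Keep the minimal subtree containing these leaves, and subdivide its edges into edges of length one.
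\end{proof}

A family of sets is \emph{laminar} if any two members are disjoint or nested.

\begin{corollary}\label{cor:laminar}
Let $\mathcal F$ be a laminar family of nonempty subsets of $V(G)$ with $V(G)\in\mathcal F$. Let $\omega\colon V(G)\to\mathbb Z$ and $\lambda\colon\mathcal F\to\mathbb Z$, where $\lambda(F)>\lambda(F')$ whenever $F\subsetneq F'$. Write $\lambda(u,v)$ for the value of $\lambda$ on the smallest member containing $u$ and $v$. If distinct $u,v$ are adjacent exactly when
\begin{equation}\label{eq:laminar}
\omega(u)+\omega(v)+\lambda(u,v)\ge0,
\end{equation}
then $G$ is a leaf power.
\end{corollary}
\begin{proof}
In the inclusion tree of $\mathcal F$, give the edge from $F$ to its parent $F'$ length $(\lambda(F)-\lambda(F'))/2$. Let $q_v$ be the smallest member containing $v$, and put $\rho_v=\omega(v)+\lambda(q_v)/2$. The distance between $q_u$ and $q_v$ is $(\lambda(q_u)+\lambda(q_v))/2-\lambda(u,v)$, so Lemma~\ref{lem:balls} applies.
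\end{proof}

\section{Strongly chordal graphs}

\subsection{A fixed number of colors}

A hypergraph is \emph{$2$-colorable} if its vertices can be colored with two colors so that no hyperedge is monochromatic. Deciding this is \NP-complete even if all hyperedges have size two or three~\cite{Lovasz}; see also~\cite[Problem SP4]{GJ}. Let $\mathcal H=(U,\mathcal E)$ be such a hypergraph. We may assume that it has at least two hyperedges and no isolated vertex. List the pairs $(\xi,e)$ with $\xi\in e\in\mathcal E$ as $(\xi_1,e_1),\dots,(\xi_m,e_m)$, and put $D=m+1$.

For $k\ge2$ and $1\le\ell\le k-1$ we construct a graph $G=G(\mathcal H,k,\ell)$. We will take $\ell=k-1$ for RVC and $\ell=1$ for SRVC. Let
\[
X=U\cup\{a_1,\dots,a_m\}\cup\{b_1,\dots,b_m\},\qquad \Gamma=\{\gamma_1,\dots,\gamma_k\}.
\]
For every $x\in X$ we add a vertex $x'$, its \emph{shadow}. The \emph{core} consists of $X$, the shadows, and $\Gamma$. The vertices of $U$, the vertices $a_i$, and their shadows are \emph{left} vertices. The vertices $b_i$ and their shadows are \emph{right} vertices. Core vertices have the following weights, all in $[-D,D]$.
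\[
\begin{array}{c|cccccc}
v&\xi\in U&\xi'\ (\xi\in U)&a_i,\ b_i&a_i',\ b_i'&\gamma_1,\ \gamma_2&\gamma_j\ (j\ge3)\\\hline
\omega(v)&D&-1&i&-i-1&D&0
\end{array}
\]
Two core vertices are adjacent if both are left, or both are right, or the sum of their weights is nonnegative. The remaining vertices and edges are as follows.
\begin{itemize}
\item For $1\le j\le k$, a vertex $g_j$ adjacent to $\gamma_j$.
\item For $1\le i\le m$, a vertex $s_i$ adjacent to $\xi_i$ and $a_i$.
\item For $e\in\mathcal E$, a vertex $t_e$ adjacent to every $b_i$ with $e_i=e$.
\item For $x\in X$, vertices $x^0,\dots,x^{\ell-1}$, all adjacent to $x$, and the edges of the path $x^0x^1\cdots x^{\ell}$, where $x^\ell$ denotes the shadow $x'$.
\end{itemize}

\begin{observation}\label{obs:core}
The graph $G$ has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item The set $K=X\cup\Gamma$ is a dominating clique, and $\diam(G)=3$.
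\item The neighbors of any shadow in $\Gamma$ are exactly $\gamma_1$ and $\gamma_2$.
\item For every $i$ we have $a_i'\nsim b_i$, $a_i\nsim b_i'$ and $a_i'\nsim b_i'$.
\item If $x,y\in X$ are distinct and $\{x,y\}$ is not one of the pairs $\{a_i,b_i\}$, then $x'\sim y$ or $y'\sim x$.
\end{enumerate}
\end{observation}
\begin{proof}
Properties (a)--(c) are read off from the construction; note that $d_G(g_1,g_2)=3$. Property (d) is clear when $x$ and $y$ are on the same side. For opposite sides, we have $\xi'\sim b_j$ for all $\xi\in U$ and all $j$, while $a_i'\sim b_j$ if $i<j$ and $a_i\sim b_j'$ if $i>j$.
\end{proof}

Properties (c) and (d) describe the matching mentioned in the introduction.

\begin{lemma}\label{lem:isleaf}
The graph $G$ is a leaf power.
\end{lemma}
\begin{proof}
We use Corollary~\ref{cor:laminar}. Extend $\omega$ by
\[
\omega(g_j)=\omega(s_i)=\omega(t_e)=-4D,\qquad \omega(x^j)=j-\ell-5D\quad(0\le j<\ell).
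\]
Thus $\omega(x^0)<\dots<\omega(x^\ell)<0<\omega(x)$ for $x\in X$. The family $\mathcal F$ and the function $\lambda$ are:
\[
\begin{array}{l|l}
\text{member of }\mathcal F&\text{value of }\lambda\\\hline
F_x^j=\{x,x^0,\dots,x^j\}\quad(x\in X,\ 1\le j\le\ell)&-\omega(x^j)-\omega(x^{j-1})\\
\{\gamma_j,g_j\}\quad(1\le j\le k)&4D\\
A_i=F_{a_i}^\ell\cup\{s_i\}\quad(1\le i\le m)&4D\\
B_e=\{t_e\}\cup\bigcup_{i:\,e_i=e}F_{b_i}^\ell\quad(e\in\mathcal E)&4D\\
C_\xi=F_\xi^\ell\cup\bigcup_{i:\,\xi_i=\xi}A_i\quad(\xi\in U)&3D\\
\bigcup_{\xi\in U}C_\xi\quad\text{and}\quad\bigcup_{e\in\mathcal E}B_e&2D\\
V(G)&0
\end{array}
\]
This family is laminar. The values in the first row exceed $5D$ and decrease with $j$, so $\lambda$ has the required monotonicity. We check that~\eqref{eq:laminar} gives exactly the edges of $G$.

For two core vertices, $\lambda(u,v)\ge2D$ if both are left or both are right, and $\lambda(u,v)=0$ otherwise. This gives the adjacency rule of the core.

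Next let $u$ be one of $g_j,s_i,t_e$. Then~\eqref{eq:laminar} reads $\omega(v)\ge4D-\lambda(u,v)$, which fails if $\lambda(u,v)\le2D$. Among the vertices with $\lambda(u,v)=4D$, it selects those of nonnegative weight. These are $\gamma_j$ for $u=g_j$, the vertex $a_i$ for $u=s_i$, and the vertices $b_i$ with $e_i=e$ for $u=t_e$. The value $3D$ occurs only for $u=s_i$ and $v\in C_{\xi_i}\setminus A_i$, and there~\eqref{eq:laminar} selects only $\xi_i$.

It remains to consider the vertices $x^j$ with $j<\ell$. They have weight below $-5D$, and $\omega(v)+\lambda(x^j,v)\le5D$ for $v\notin F_x^\ell$. So~\eqref{eq:laminar} gives them no neighbor outside $F_x^\ell$. For the pair $x^h,x^j$ with $0\le h<j\le\ell$, the left side of~\eqref{eq:laminar} is $\omega(x^h)-\omega(x^{j-1})$, which is nonnegative exactly when $h=j-1$. For the pair $x,x^j$ it is $\omega(x)-\omega(x^{j-1})>0$ if $j\ge1$, and $\omega(x)-\omega(x^1)>0$ if $j=0$.
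\end{proof}

Call a path \emph{good} if it is rainbow and has at most $\ell+1$ internal vertices. Call a coloring $c\colon V(G)\to\{1,\dots,k\}$ \emph{good} if any two vertices are joined by a good path.

\begin{lemma}\label{lem:sound}
If $G$ has a good coloring, then $\mathcal H$ is $2$-colorable.
\end{lemma}
\begin{proof}
Let $c$ be good. For $i\ne j$, every $g_i,g_j$-path passes through $\gamma_i$ and $\gamma_j$. We may therefore name the colors so that $c(\gamma_j)=j$.

\begin{claim}\label{cl:forced}
Let $x\in X$, and let $v$ be a vertex with $d_G(x',v)=3$. Then every good $x^0,v$-path has $x$ as an internal vertex.
\end{claim}
\begin{claimproof}
Since $x'\sim x$, we have $v\notin N[x]$. A path from $x^0$ to $v$ that avoids $x$ must start with $x^0,x^1,\dots,x^\ell=x'$. It needs two more internal vertices to reach $v$, and so it has at least $\ell+2$ of them.
\end{claimproof}

By Observation~\ref{obs:core}(b), the claim applies to any $x\in X$ and $v=g_j$ with $j\ge3$. A good $x^0,g_j$-path thus contains both $x$ and $\gamma_j$, whence $c(x)\ne j$. Consequently $c(x)\in\{1,2\}$ for all $x\in X$.

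By Observation~\ref{obs:core}(c), the vertex $a_i'$ has no neighbor in $N[b_i^0]=\{b_i^0,b_i^1,b_i\}$. So $d_G(a_i',b_i^0)=3$, and symmetrically $d_G(b_i',a_i^0)=3$. By the claim, a good $a_i^0,b_i^0$-path contains both $a_i$ and $b_i$. Hence $c(a_i)\ne c(b_i)$.

Let $j=c(a_i)$. The second vertex of a rainbow $s_i,g_j$-path is $a_i$ or $\xi_i$, and its color differs from $c(\gamma_j)=j$. Hence $c(\xi_i)\ne c(a_i)$. As only two colors occur on $X$, we obtain $c(b_i)=c(\xi_i)$ for all $i$.

Finally, let $e\in\mathcal E$ and $j\in\{1,2\}$. The second vertex of a rainbow $t_e,g_j$-path is some $b_i$ with $e_i=e$ and $c(b_i)\ne j$. Thus $e$ contains a vertex $\xi_i$ whose color is not $j$. So the restriction of $c$ to $U$ is a $2$-coloring of $\mathcal H$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\mathcal H$ is $2$-colorable, then $G$ has a good coloring.
\end{lemma}
\begin{proof}
Start with a $2$-coloring $c\colon U\to\{1,2\}$ of $\mathcal H$. For all $i$, all $j$ and all $x\in X$, set
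\[
c(b_i)=c(\xi_i),\qquad c(a_i)=3-c(\xi_i),\qquad c(\gamma_j)=j,\qquad c(x')=3-c(x).
\]
For $1\le j<\ell$ set $c(x^j)=j+2$, which is at most $k$. All other vertices get color~$1$.

It suffices to consider vertices $u,v$ at distance three. They lie outside $K$ and have no common neighbor. If they have neighbors $x,y\in K$, respectively, with $c(x)\ne c(y)$, then $u,x,y,v$ is a good path. So assume that all neighbors of $u$ and $v$ in $K$ have the same color.

Every shadow, every $s_i$ and every $t_e$ has neighbors of both colors $1$ and $2$ in $K$. Therefore each of $u,v$ has the form $g_j$, or the form $z^j$ with $z\in X$ and $j<\ell$. In particular $u$ and $v$ have unique neighbors $x$ and $y$ in $K$, with $x\ne y$ and $c(x)=c(y)$. These cannot both lie in $\Gamma$; say $x\in X$. If $y\in\Gamma$, then $y\in\{\gamma_1,\gamma_2\}$, and so $x'\sim y$. If $y\in X$, then $\{x,y\}$ is not a pair $\{a_i,b_i\}$, because such a pair has two colors. By Observation~\ref{obs:core}(d) and symmetry, we may again assume $x'\sim y$.

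Write $u=x^j$ and consider the path $x^j,x^{j+1},\dots,x^\ell,y,v$. It has at most $\ell+1$ internal vertices. The last two have the colors $1$ and $2$ in some order, and the others have distinct colors larger than~$2$. So this path is good.
\end{proof}

\begin{theorem}[=Theorem~\ref{intro:main}]\label{thm:main}
For every fixed $k\ge2$, RVC and SRVC are \NP-complete on strongly chordal graphs, even on leaf powers of diameter three.
\end{theorem}
\begin{proof}
The graph $G(\mathcal H,k,\ell)$ can be built in polynomial time. By Observation~\ref{obs:core} and Lemmas~\ref{lem:isleaf}--\ref{lem:complete}, it is a leaf power of diameter three that has a good coloring if and only if $\mathcal H$ is $2$-colorable. For $\ell=k-1$, every rainbow path in a $k$-coloring is good, so the good colorings are the rainbow $k$-colorings. For $\ell=1$, the good paths between vertices at distance three are the rainbow shortest paths, so the good colorings are the strong rainbow $k$-colorings.
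\end{proof}

\subsection{Approximating the strong variant}

Write $b(k)=\binom{k}{\lfloor k/2\rfloor}$. We reduce from the following problem.

\begin{theorem}[Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y~\cite{KOWZ}]\label{thm:kowz}
For every fixed $q\ge4$, it is \NP-hard to distinguish graphs $H$ with $\chi(H)\le q$ from graphs with $\chi(H)\ge b(q)$.
\end{theorem}

Let $H$ have vertex set $\{1,\dots,n\}$ and at least one edge. We write its edges as $ij$ with $i<j$, and we call edges of the form $hi$ and $ij$ \emph{consecutive}. For each edge $e=ij$ take the intervals $z_e=[i,j]$ and $z_e'=[i+\frac12,j-\frac12]$. Also take three copies $y_1,y_2,y_3$ of $[1,n]$. The graph $G_H$ is the intersection graph of these intervals, together with one further vertex $w_e$ for each edge $e$, adjacent to $z_e$ and $z_e'$.

\begin{lemma}\label{lem:gapleaf}
The graph $G_H$ is a leaf power of diameter at most four.
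\end{lemma}
\begin{proof}
Every vertex is within distance two of $y_1$. To apply Lemma~\ref{lem:balls}, view $[1,n]$ as a path with nodes at the multiples of $\frac12$. For $e=ij$, attach a new node $q_e$ to the point $(i+j)/2$ by an edge of length $n$. Give $z_e,z_e',w_e$ the center $q_e$ and the radii $n+(j-i)/2$, $n+(j-i-1)/2$ and $0$. Give each $y_h$ the center $(n+1)/2$ and the radius $(n-1)/2$. Two intervals then satisfy the distance condition exactly when they intersect, and $w_e$ satisfies it only with $z_e$ and $z_e'$.
\end{proof}

The passage between colors and sets of colors in the next proof is the classical argument for arc colorings of digraphs, due to Harner and Entringer~\cite{HE} and also used in~\cite{KOWZ}.

\begin{lemma}\label{lem:arc}
We have $\chi(H)\le2^{\srvc(G_H)}$. If $k\ge3$ and $\chi(H)\le b(k)$, then $\srvc(G_H)\le k$.
\end{lemma}
\begin{proof}
If $e$ and $f$ are consecutive, then $w_e,z_e,z_f,w_f$ is the only shortest $w_e,w_f$-path. Hence $c(z_e)\ne c(z_f)$ in any strong rainbow coloring $c$. Put $S_j=\{c(z_{hj}):hj\in E(H),\ h<j\}$. For each edge $ij$ we have $c(z_{ij})\in S_j\setminus S_i$. So $j\mapsto S_j$ is a proper coloring of $H$, which proves the first statement.

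For the second, color $H$ properly with subsets $S_j$ of $\{1,\dots,k\}$ of size $\lfloor k/2\rfloor$. Choose $c(z_{ij})\in S_j\setminus S_i$, so that $c(z_e)\ne c(z_f)$ for consecutive $e,f$. Choose $c(z_e')\ne c(z_e)$, and set $c(y_h)=h$ and $c(w_e)=1$.

Any two intervals are at distance at most two. If an interval $v$ is at distance three from $w_e$, use the path $w_e,z_e,y_h,v$ with $h\ne c(z_e)$. Now consider $w_e$ and $w_f$ with $e\ne f$; their distance is at least three. If $e,f$ are consecutive, use $w_e,z_e,z_f,w_f$. Otherwise choose $z\in\{z_e,z_e'\}$ with $c(z)\ne c(z_f)$. If $z_e$ and $z_f$ intersect, then they share a unit interval, and $w_e,z,z_f,w_f$ is a rainbow path. If they are disjoint, then the distance is four, and $w_e,z,y_h,z_f,w_f$ is rainbow for some $h\in\{1,2,3\}$.
\end{proof}

\begin{theorem}[=Theorem~\ref{intro:gap}]\label{thm:gap}
For every fixed $k\ge6$, it is \NP-hard to distinguish between $\srvc(G)\le k$ and $\srvc(G)\ge b(k)/2$ for leaf powers $G$ of diameter at most four.
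\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:kowz} with $q=b(k)$, together with Lemmas~\ref{lem:gapleaf} and~\ref{lem:arc}. If $\chi(H)\le q$, then $\srvc(G_H)\le k$. If $\chi(H)\ge b(q)\ge2^q/(q+1)\ge2^{q/2}$, then $\srvc(G_H)\ge q/2$.
\end{proof}

In particular, $\srvc$ has no constant-factor approximation on strongly chordal graphs unless ${\sf P}=\NP$. According to the recent preprint~\cite{OAI}, it is \NP-hard to distinguish $\chi(H)\le3$ from $\chi(H)>C$ for every constant $C\ge3$. As $b(3)=3$, Lemma~\ref{lem:arc} transfers that statement to $\srvc$ on leaf powers. None of our theorems depends on this preprint.

\section{Dually chordal graphs}

In this section we prove Theorem~\ref{intro:approx}. A connected graph $G$ is \emph{dually chordal} if it has a spanning tree in which each maximal clique induces a subtree. Every strongly chordal graph is dually chordal~\cite{BDCV}. Lima et al.~\cite{LLW} used the bipartition of such a tree to color split strongly chordal graphs. We also use this bipartition, but we need to control the lengths of the detours around vertices of the wrong class.

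\begin{lemma}\label{lem:tree}
Given a dually chordal graph $G$, one can find in polynomial time a spanning tree $T$ such that
\begin{equation}\label{eq:star}
\text{for every edge $uv$ of $G$, the vertices of $T[u,v]$ form a clique of $G$.}
\end{equation}
\end{lemma}
\begin{proof}
We recall the standard argument. Every spanning tree $T$ satisfies
\[
\sum_{uv\in E(T)}|N[u]\cap N[v]|=\sum_{w\in V(G)}|E(T[N[w]])|\le\sum_{w\in V(G)}(|N[w]|-1),
\]
with equality exactly when each $N[w]$ induces a subtree. The tree in the definition attains equality, since $N[w]$ is the union of the maximal cliques containing $w$. Hence so does any maximum spanning tree $T$ for the weights $|N[u]\cap N[v]|$. If $u\sim v$, then $T[u,v]$ lies in $N[u]$. For each $w$ on this path, $T[u,w]$ therefore lies in $N[w]$. This gives~\eqref{eq:star}.
\end{proof}

Fix such a tree $T$. For a vertex $x$ and distinct $a,b\in N_T(x)$, let $\beta_x(a,b)$ be the least number of internal vertices of an $a,b$-path in $G[N_T(x)]$, or $\infty$ if there is no such path. If $x$ is an internal vertex of a path $R$ of $T$, with neighbors $a,b$ on $R$, then its \emph{cost on $R$} is $\beta_R(x)=\beta_x(a,b)$. The next lemma shows that the costs of avoiding different vertices add up.

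\begin{lemma}\label{lem:cost}
Let $c$ be a rainbow coloring of $G$ with at most $k$ colors, and let $R$ be a path of $T$. Then there is a set $Y\subseteq\inn(R)$ of vertices with distinct colors such that
\begin{equation}\label{eq:cost}
|Y|+\sum_{x\in\inn(R)\setminus Y}\beta_R(x)\le k.
\end{equation}
In particular:
\begin{enumerate}[label={\rm(\roman*)}]
\item at most $k$ vertices have positive cost on $R$;
\item if $\mathcal P$ is a family of disjoint monochromatic pairs in $\inn(R)$, then
\[\sum_{\{x,y\}\in\mathcal P}\min\{\beta_R(x),\beta_R(y)\}\le k.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be a rainbow path of $G$ with the same ends as $R$, and put $Y=\inn(R)\cap V(Q)$. Let $x\in\inn(R)\setminus Y$ have neighbors $a,b$ on $R$. Map every vertex other than $x$ to the unique member of $N_T(x)$ in its component of $T-x$. By~\eqref{eq:star}, adjacent vertices have equal or adjacent images. So the image of $Q$ contains an $a,b$-path of $G[N_T(x)]$. Hence $Q$ visits at least $\beta_R(x)$ components of $T-x$ that are disjoint from $R$. The components obtained for different $x$ are disjoint from each other. As $Q$ has at most $k$ internal vertices, \eqref{eq:cost} follows. Statement (i) is immediate, and (ii) holds because each monochromatic pair has a member outside $Y$.
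\end{proof}

Root $T$ at any vertex $r$. Write $x^+$ for the parent of $x$, and let $R_u=T[u,r]$. Given an integer $k\ge1$, put $s=\lceil\sqrt k\,\rceil$ and $W=6ks$. A vertex $x\ne r$ is \emph{heavy} if it has a child $a$ with $\beta_x(a,x^+)\ge2k+2$. We now select the vertices that will receive private colors.

\medskip
\noindent{\bf Selection.} Let $Z$ consist of $r$ and all heavy vertices. While there is a vertex $u$ with
\[
\sum_{x\in\inn(R_u)\setminus Z}\beta_{R_u}(x)\ge W,
\]
choose one, and add to $Z$ all vertices of $\inn(R_u)\setminus Z$ that have positive cost on $R_u$.
\medskip

Each round enlarges $Z$, so this takes polynomial time.

\begin{lemma}\label{lem:select}
If $\rvc(G)\le k$, then Selection ends with $|Z|\le ks+1$.
\end{lemma}
\begin{proof}
Fix a rainbow coloring with colors from $\{1,\dots,k\}$.

\begin{claim}\label{cl:heavy}
There are at most $k$ heavy vertices.
\end{claim}
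\begin{claimproof}
Suppose that distinct heavy vertices $x,y$ have the same color, and let the children $a$ of $x$ and $b$ of $y$ witness that they are heavy. We may assume that $y$ is not an ancestor of $x$. Let $z$ be the neighbor of $x$ on $T[x,y]$. Some $z'\in\{a,x^+\}\setminus\{z\}$ satisfies $\beta_x(z',z)>k$. This is clear if $z\in\{a,x^+\}$, and otherwise it follows from
\[
2k+2\le\beta_x(a,x^+)\le\beta_x(a,z)+1+\beta_x(z,x^+).
\]
On the path $T[z',b]$, the neighbors of $x$ are $z',z$ and those of $y$ are $y^+,b$. Both $x$ and $y$ thus have cost more than $k$ on it, contrary to Lemma~\ref{lem:cost}(ii).
\end{claimproof}

\begin{claim}\label{cl:rounds}
Selection performs at most $s-1$ rounds.
\end{claim}
\begin{claimproof}
Suppose not. For $1\le i\le s$, let $u_i$ be the vertex chosen in round $i$, and let $X_i$ be the set added. These sets are disjoint. For a color $\gamma$, let $w_i(\gamma)$ be the largest cost on $R_{u_i}$ of a vertex of $X_i$ with color $\gamma$, or $0$ if there is none. Since $X_i$ has no heavy vertex, $w_i(\gamma)\le2k+1\le3k$. Apply~\eqref{eq:cost} to $R_{u_i}$. The vertices of $X_i\setminus Y$ have total cost at most $k$, and those of $X_i\cap Y$ have distinct colors. Therefore
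\begin{equation}\label{eq:single}
\sum_\gamma w_i(\gamma)\ge W-k.
\end{equation}

We next show that, for $i\ne j$,
\begin{equation}\label{eq:double}
\sum_\gamma\min\{w_i(\gamma),w_j(\gamma)\}\le6k.
\end{equation}
For each color $\gamma$ with a positive term, choose $x_\gamma\in X_i$ and $y_\gamma\in X_j$ of color $\gamma$ that attain $w_i(\gamma)$ and $w_j(\gamma)$. This gives disjoint monochromatic pairs. Let $z$ be the lowest common ancestor of $u_i$ and $u_j$. At most one pair contains $z$, and it contributes at most $3k$. Assign each other pair to a path of $T$: to $R_{u_i}$ if $y_\gamma$ is a proper ancestor of $z$; otherwise to $R_{u_j}$ if $x_\gamma$ is a proper ancestor of $z$; and to $T[u_i,u_j]$ if both are proper descendants of $z$. Both vertices are internal on the assigned path. There $x_\gamma$ has the same two neighbors as on $R_{u_i}$, and $y_\gamma$ has the same two neighbors as on $R_{u_j}$, so their costs are unchanged. By Lemma~\ref{lem:cost}(ii), each of the three paths accounts for at most $k$. This proves~\eqref{eq:double}.

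Nonnegative numbers satisfy $\sum_i w_i\le\max_i w_i+\sum_{i<j}\min\{w_i,w_j\}$. Summing this over all colors and using~\eqref{eq:single} and~\eqref{eq:double}, we get
\[
s(W-k)\le3k^2+6k\binom s2 .
\]
Since $k\le s^2$, this yields $W\le k+3ks+3k(s-1)<6ks$, a contradiction.
\end{claimproof}

By Lemma~\ref{lem:cost}(i), each round adds at most $k$ vertices. Hence $|Z|\le1+k+k(s-1)$.
\end{proof}

\begin{lemma}\label{lem:color}
If $\diam(G)\le k+1$ and $Z$ is the output of Selection, then a rainbow coloring of $G$ with at most $|Z|+2(W+2k)$ colors can be computed in polynomial time.
\end{lemma}
\begin{proof}
Put $M=W+2k$. Let $V_0,V_1$ be the bipartition of $T$, and let $G_\varepsilon=G[V_\varepsilon\cup Z]$ for $\varepsilon\in\{0,1\}$.

\begin{claim}
For each $\varepsilon\in\{0,1\}$, every vertex $u\ne r$ has a neighbor $u_\varepsilon\in V(G_\varepsilon)$ with $d_{G_\varepsilon}(u_\varepsilon,r)\le M$.
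\end{claim}
\begin{claimproof}
Map each vertex of $G$ to the vertex of $R_u$ nearest to it in $T$. By~\eqref{eq:star}, adjacent vertices have equal or adjacent images. So a shortest $u,r$-path $P$ in $G[V(R_u)]$ has length $d_G(u,r)$, and hence at most $k$ internal vertices. Its vertices appear in the same order as on $R_u$: if both neighbors of some $x$ on $P$ were on the same side of $x$ in $R_u$, they would be adjacent by~\eqref{eq:star}.

Replace every $x\in\inn(P)\setminus(V_\varepsilon\cup Z)$ by a shortest path in $G[N_T(x)]$ from its predecessor on $R_u$ to its successor on $R_u$. This piece has $\beta_{R_u}(x)+2$ vertices, all in $V_\varepsilon$. Regard every other vertex of $P$ as a piece by itself. If $y$ follows $x$ on $P$, then the last vertex of the piece of $x$ and the first vertex of the piece of $y$ lie on $T[x,y]$. They are equal or adjacent by~\eqref{eq:star}. So the pieces form a $u,r$-walk whose vertices other than $u$ lie in $G_\varepsilon$. By the stopping condition of Selection, the replaced vertices have total cost less than $W$. The walk therefore contains a $u,r$-path with at most $M$ internal vertices. Let $u_\varepsilon$ be its second vertex.
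\end{claimproof}

Give each vertex of $Z$ its own color. Give $v\in V_\varepsilon\setminus Z$ the color $(\varepsilon,d_{G_\varepsilon}(v,r))$ if this distance is at most $M$, and the color $(\varepsilon,1)$ otherwise. This uses at most $|Z|+2M$ colors.

For distinct $u,v\ne r$, take a shortest $u_0,r$-path in $G_0$ and a shortest $v_1,r$-path in $G_1$. Distinct vertices in the union of these two paths have distinct colors. The union is connected and contains neighbors of $u$ and $v$, so there is a rainbow $u,v$-path. If $v=r$, the first of the two paths suffices.
\end{proof}

\begin{theorem}[=Theorem~\ref{intro:approx}]\label{thm:approx}
Given a dually chordal graph $G$, one can compute in polynomial time a rainbow coloring with at most $18\,\rvc(G)\lceil\sqrt{\rvc(G)}\,\rceil$ colors.
\end{theorem}
\begin{proof}
Run Selection for $k=\diam(G)-1,\diam(G),\dots$ until it returns a set with $|Z|\le ks+1$. By Lemma~\ref{lem:select}, this happens for some $k\le\rvc(G)$. Lemma~\ref{lem:color} then gives a rainbow coloring with at most $ks+1+12ks+4k\le18ks$ colors.
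\end{proof}

\section{Powers of trees}

In a leaf power we choose which nodes of the tree become vertices. In a power of a tree all nodes are present, and they create further constraints. We deal with them by spending a separate set of colors, which is very small compared with the set of colors that encodes the instance.

We use two basic facts about $T^p$. First, $d_{T^p}(u,v)=\lceil d_T(u,v)/p\rceil$, and one shortest path has as internal vertices the vertices of $\inn(T[u,v])$ at distances $p,2p,\dots$ from $u$ in $T$. We call it the \emph{greedy path}. Second, if $p$ divides $d_T(u,v)$, then the greedy path is the only shortest path.

We reduce from {\sc $3$-Coloring}~\cite{GJ}. Let $F$ be a graph with $n_0$ vertices, and let $H$ be the Cartesian product of $F$ and $K_3$, with $n=3n_0$ vertices. If $\psi$ is a proper $3$-coloring of $F$, then $(v,i)\mapsto\psi(v)+i\bmod3$ is one of $H$. Conversely, an independent set of size $n_0$ in $H$ contains one vertex $(v,i)$ for each $v\in V(F)$, and so it defines a proper $3$-coloring of $F$.

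Name the vertices of $H$ as $1,\dots,n$, and number its edges from $1$ to $|E(H)|$. Put $M=2|E(H)|+4$, $q=M(n+1)$ and $p=2q$. Let $\mathcal I$ consist of the following intervals, where $v$ ranges over the vertices and $e=uv$, with $u<v$, is the $j$-th edge:
\[
I_v=[Mv,\,Mv+2],\qquad A_e=[Mu+2,\,Mu+2+2j],\qquad B_e=[Mu+2+2j,\,Mv].
\]
Each $I\in\mathcal I$ lies in $[0,q]$ and has an integer midpoint $o_I$ and an integer half-length $\rho_I$. Two intervals \emph{touch} if the right end of one is the left end of the other. Comparing ends modulo $M$ shows that the touching pairs are exactly $\{I_u,A_e\}$, $\{A_e,B_e\}$ and $\{B_e,I_v\}$ for the edges $e=uv$ with $u<v$.

To build the tree, start with a path on $0,1,\dots,q$. For each $I\in\mathcal I$, attach at $o_I$ a new path of length $q-\rho_I$, and call its other end $h_I$. Let $T_0$ be the result, and put
\[
C=|V(T_0)|+(3q-1)|\mathcal I|,\qquad m=n^2C,\qquad k=3m+C.
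\]
Let $\mu(I_v)=\mu(B_e)=m$ and $\mu(A_e)=2m$. The tree $T$ is obtained from $T_0$ by attaching at each $h_I$ exactly $\mu(I)$ new paths of length $3q$, the \emph{legs} of $I$. We do not count $h_I$ as a vertex of a leg. The vertex of a leg at distance $q$ from $h_I$ is \emph{special}. It is at distance $p$ from the leaf of that leg.

Two special vertices of the same interval are at distance $p$ in $T$. Special vertices of distinct intervals $I,J$ are at distance
\begin{equation}\label{eq:special}
2p+\delta,\qquad\text{where }\delta=|o_I-o_J|-\rho_I-\rho_J.
\end{equation}
Here $|\delta|\le q<p$, and $\delta=0$ exactly when $I$ and $J$ touch.

\begin{lemma}\label{lem:powyes}
If $F$ is $3$-colorable, then $\srvc(T^p)\le k$.
\end{lemma}
\begin{proof}
Give each vertex of $T_0$ its own color. Give a non-special vertex of a leg of $I$ the color $(I,j)$, where $j$ is its distance from $h_I$. This uses $C$ colors. Split the other $3m$ colors into sets $Q_1,Q_2,Q_3$ of size $m$, and let $\phi$ be a proper $3$-coloring of $H$. Color the special vertices of $I_v$ bijectively with $Q_{\phi(v)}$. For $e=uv$ with $u<v$, color those of $B_e$ bijectively with $Q_{\phi(u)}$, and those of $A_e$ bijectively with the union of the other two sets. Touching intervals receive disjoint sets of colors.

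Let $x,y\in V(T)$. Suppose first that they do not lie in two different legs of the same interval. Then $T[x,y]$ meets at most one leg of each interval. Two vertices of equal color on it must be special vertices of distinct intervals that do not touch. By~\eqref{eq:special}, their distance is not a multiple of $p$. Hence the greedy path is rainbow.

Now let $x,y$ lie in different legs of one interval, so that $d_T(x,y)\le3p$. If $d_T(x,y)\le2p$, there is nothing to prove. If $d_T(x,y)=3p$, then the internal vertices of the greedy path are the special vertices of the two legs, which have different colors. Otherwise, take as first internal vertex the vertex of $T[x,y]$ at distance $p$ from $x$. The second may be taken at distance $2p-1$ or $2p$. No color occurs three times on $T[x,y]$, so one of these two shortest paths is rainbow.
\end{proof}

\begin{lemma}\label{lem:powno}
If $\srvc(T^p)\le k$, then $F$ is $3$-colorable.
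\end{lemma}
\begin{proof}
Fix a strong rainbow $k$-coloring, and let $S(I)$ be the set of colors on the special vertices of $I$. The leaves of two legs of one interval are at distance $3p$ in $T$, and the leaves of legs of touching intervals are at distance $4p$. In both cases the unique shortest path in $T^p$ contains the special vertices of both legs. Thus $|S(I)|=\mu(I)$, and $S(I)\cap S(J)=\emptyset$ if $I$ and $J$ touch.

Let $e=uv$ be an edge of $H$ with $u<v$. The sets $S(A_e)$, $S(B_e)$ and $S(I_u)\cap S(I_v)$ are pairwise disjoint. Hence $|S(I_u)\cap S(I_v)|\le k-3m=C$. Let $S_v$ consist of the colors of $S(I_v)$ that lie in no $S(I_u)$ with $u$ adjacent to $v$. Then $|S_v|\ge m-nC$. For each color $\gamma$, the set $\{v:\gamma\in S_v\}$ is independent in $H$. If all these sets had size at most $n_0-1$, then
\[
n(m-nC)\le(n_0-1)(3m+C).
\]
Since $n=3n_0$, this says $3m\le n^2C+(n_0-1)C$, contrary to $m=n^2C$. So $H$ has an independent set of size $n_0$, and $F$ is $3$-colorable.
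\end{proof}

The tree $T$ has size polynomial in $n_0$. Lemmas~\ref{lem:powyes} and~\ref{lem:powno} therefore give the following.

\begin{theorem}[=Theorem~\ref{intro:powers}]\label{thm:powers}
SRVC is \NP-complete on powers of trees.
\end{theorem}

\section{Permutation graphs}

Let $G$ be a permutation graph, represented by segments between two horizontal lines, with all ends distinct. Let $t(x)$ and $b(x)$ be the positions of the top and bottom ends of $x$. We write $x\prec y$ if $t(x)<t(y)$ and $b(x)<b(y)$, so distinct vertices are adjacent exactly when they are incomparable. Let $\tau(x)$ be the vertex of $N[x]$ that maximizes $t$, and let $\sigma(x)$ be the one that maximizes $b$. Like Lima et al., we start from the following description of shortest paths, which is also proved in~\cite{LLW}.

\begin{lemma}[Mondal, Pal and Pal~\cite{MPP}]\label{lem:mpp}
If $u\prec v$, then there is a shortest path $u=x_0,x_1,\dots,x_d=v$ in which $x_1,\dots,x_{d-1}$ are obtained from $u$ by applying $\tau$ and $\sigma$ alternately, starting with one of the two.
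\end{lemma}

Call $x$ a \emph{top vertex} if $\tau(x)=x$, and a \emph{bottom vertex} if $\sigma(x)=x$. No vertex is both, because any neighbor of $x$ exceeds $x$ in one of the two coordinates. Every $\tau(x)$ is a top vertex. Indeed, a neighbor $w$ of $\tau(x)$ with $t(w)>t(\tau(x))\ge t(x)$ would have $b(w)<b(\tau(x))\le b(x)$. It would then be adjacent to $x$, contrary to the choice of $\tau(x)$. Similarly, every $\sigma(x)$ is a bottom vertex.

Put $f(x)=\sigma(x)$ for top vertices and $f(x)=\tau(x)$ for bottom vertices. Call such a vertex \emph{final} if $f(f(x))=x$. If a top vertex $x$ is not final, then $t(f(f(x)))>t(x)$, since $x\in N[f(x)]$. The same holds for bottom vertices and $b$. So repeated application of $f$ leads to a final vertex. Let $h(x)$ be the least number of applications needed.

\begin{lemma}\label{lem:height}
The path of Lemma~\ref{lem:mpp} satisfies $h(x_{i+1})=h(x_i)-1$ for $1\le i\le d-2$.
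\end{lemma}
\begin{proof}
For these $i$ we have $x_{i+1}=f(x_i)$, so it suffices to show that $x_i$ is not final. Suppose it is. Then $i=d-2$, as otherwise $x_{i+2}=f(f(x_i))=x_i$. By symmetry, let $x_i$ be a top vertex. Since $x_i=\tau(x_{i+1})$ and $v\sim x_{i+1}$, we have $t(v)<t(x_i)$. As $v\nsim x_i$, this gives $v\prec x_i$. None of $x_0,\dots,x_i$ is adjacent to $v$, and $x_0\prec v$. So there is some $j<i$ with $x_j\prec v\prec x_{j+1}$, contrary to $x_j\sim x_{j+1}$.
\end{proof}

\begin{theorem}[=Theorem~\ref{intro:perm}]\label{thm:perm}
Every $n$-vertex permutation graph $G$ satisfies $\srvc(G)=\diam(G)-1$, and an optimal strong rainbow coloring can be computed in $O(n^2)$ time.
\end{theorem}
\begin{proof}
Color each top or bottom vertex $x$ with $h(x)$ modulo $\diam(G)-1$, and all other vertices with $0$. By Lemmas~\ref{lem:mpp} and~\ref{lem:height}, any two nonadjacent vertices are joined by a shortest path whose internal vertices have consecutive values of $h$. There are at most $\diam(G)-1$ of them, so the path is rainbow. A segment representation~\cite{MS} and the diameter~\cite{MPP} can be computed in $O(n^2)$ time, and so can $f$ and $h$.
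\end{proof}

\section{Conclusion and open problems}

We have shown that RVC and SRVC are \NP-complete on strongly chordal graphs for every fixed number of colors greater than one. Thus, unless ${\sf P}=\NP$, the known exact algorithms for subclasses have no common extension to this class, or even to leaf powers. We have also separated the two problems in two ways: by their approximability on strongly chordal graphs, and by their complexity on powers of trees.

The best approximation ratio for RVC on strongly chordal graphs remains unknown. Theorem~\ref{thm:main} excludes ratios below $3/2$ unless ${\sf P}=\NP$, and Theorem~\ref{thm:approx} gives the ratio $O(\sqrt{\rvc(G)})$. Is a constant ratio possible? It would also be interesting to know whether SRVC on powers of trees is solvable in polynomial time for each fixed $k$.

Finally, our results do not decide the conjecture of Heggernes et al.~\cite{HILLL} that $\rvc(G)=\diam(G)-1$ for all diametral path graphs. The graphs in the proof of Theorem~\ref{thm:main} lie outside that class, since they contain an induced triangle with a pendant vertex at each corner.

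\end{document}
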